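\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Reality of $\mathcal{PT}$-symmetric spectra]
{On the Reality of the Spectrum of $\mathcal{PT}$-Symmetric Oscillators on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\frac{d^2}{dx^2}+P(x^2)+ix^mQ(x^2)$ on the real line, where $m\geq 3$
is odd and $P$, $Q$ are polynomials of degree at most $m$ with nonnegative
coefficients. We prove that every eigenvalue of $H$ is real, positive and
algebraically simple. This includes all the potentials $P(x^2)-(ix)^{2n+1}$
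whose eigenvalues Shin confined to the sector $|\arg\lambda|\leq\frac{\pi}{2n+3}$.
We also prove that, for every $m$, neither degree bound can be raised.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We study the eigenproblem
\begin{equation}\label{eigen}
-u''(x)+V(x)u(x)=\lambda u(x),\qquad u(\pm\infty)=0,
\end{equation}
on the real line, for the potentials
\begin{equation}\label{potential}
V(x)=P(x^2)+ix^mQ(x^2).
\end{equation}
Here $m$ is odd, and $P$ and $Q$ are polynomials with nonnegative coefficients.
Such a potential is $\mathcal{PT}$-symmetric: $\overline{V(-\bar z)}=V(z)$.
The substitution $x\mapsto-x$ reverses the sign of its odd part.

Interest in these problems goes back to a conjecture of Bessis and Zinn-Justin
on the cubic oscillator, and to the work of Bender and Boettcher \cite{BB}.
Shin \cite{S1} considered
\begin{equation}\label{shin}
V(x)=P(x^2)-(ix)^{2n+1},\qquad \deg P\leq n.
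\end{equation}
He proved that $|\arg\lambda|\leq\frac{\pi}{2n+3}$, and left open whether the
eigenvalues are real.

Reality has since been proved in two cases. For $n=1$ it is due to Dorey,
Dunning and Tateo \cite{DDT} when $P\equiv0$, and to Shin \cite{S2} in general.
For $P\equiv0$ and every $n$ it is due to Shin \cite{S3}. Recently Ramond
\cite{R} proved that the eigenvalues for $P\equiv0$ are algebraically simple,
and he enlarged the known range of reality for $i(x^3+\alpha x)$. The results
of \cite{S2} in higher degree allow lower order terms, but they concern boundary
conditions away from the real line. For general $P$ it is known that at most
finitely many eigenvalues are non-real \cite{S4}. To our knowledge, reality of
the whole spectrum has remained open for $n\geq2$ and nonconstant $P$, even for
the family $x^2+igx^5$.

The paper is arranged as follows. In Section \ref{real} we prove that the
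eigenvalues for (\ref{potential}) are real and simple whenever $m\geq3$ and
$\deg P,\deg Q\leq m$ (Theorem \ref{main}). This settles the question for
(\ref{shin}), even with $\deg P\leq 2n+1$. The proof uses a zero-free point of
the eigenfunctions, found in Section \ref{zero-free}, and a uniform result on
large eigenvalues, proved in Section \ref{large}. In Section \ref{non-real} we
show that both degree bounds are sharp (Theorem \ref{sharp}), which leads to a
necessary and sufficient condition on the exponents (Corollary \ref{classify}).
The last section lists some open problems.

We end with the background of the method. We deform the potential, and attach to
each real eigenvalue a label that prevents it from meeting its neighbors.
Labelling eigenvalues by zeros of eigenfunctions goes back to Loeffel, Martin,
Simon and Wightman \cite{LMSW}. It was developed for the $\mathcal{PT}$-symmetric
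cubic by Eremenko and Gabrielov \cite{EG}, Grecchi and Martinez \cite{GM}, and
Giachetti and Grecchi \cite{GG}. Our label records only whether the eigenfunction
vanishes on a certain segment of the imaginary axis. The main new step is to show
that it never vanishes at the lower end of this segment. As in \cite{S1}, the
basic tool is Hille's Green transform \cite[\S11.3]{H}.

\section{The eigenvalues are real}\label{real}

\begin{definition}
For $d\geq1$, let $e_d(z)=z^d$ if $d$ is even and $e_d(z)=iz^d$ if $d$ is odd.
For odd $m\geq3$, let
$$D_m=\{2,4,\dots,2m\}\cup\{m,m+2,\dots,3m\},$$
and let $\cC_m$ be the set of nonzero polynomials $V=\sum_{d\in D_m}c_de_d$ with
all $c_d\geq0$. We give $\cC_m$ the topology of convergence of the coefficients.
\end{definition}

Suppose the leading term of $V$ is a positive multiple of $e_N$. Put $\nu=0$ for
even $N$ and $\nu=1$ for odd $N$. The \emph{Stokes regions} are
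$$S_j=\Bigl\{|\arg z-\beta_j|<\frac{\pi}{N+2}\Bigr\},\qquad
\beta_j=\frac{2\pi j-\nu\pi/2}{N+2}.$$
For each $j$, the equation in (\ref{eigen}) has an entire solution, unique up to
a constant factor, that decays exponentially together with its derivative in the
closed subsectors of $S_j$. All other solutions blow up there
\cite[\S7.4]{H}, \cite{Si}. The positive real axis lies in $S_0$. So
eigenfunctions decay in $S_0$, and every eigenspace has dimension one. Note that
\begin{equation}\label{sector}
S_0\supset\Bigl\{-\frac{\pi}{2m+2}<\arg z\leq0\Bigr\}\qquad\text{for } V\in\cC_m.
\end{equation}

Since $\Re V\geq0$ on $\R$, the operator $H=-\frac{d^2}{dx^2}+V$ with its maximal
domain in $L^2(\R)$ is m-accretive, and $C_c^\infty(\R)$ is a core
\cite[\S VII.2]{EE}. Integration by parts shows that eigenvalues have positive
real part.

\begin{remark}\label{symmetry}
If $u$ is an eigenfunction for $\lambda$, then $\overline{u(-\bar z)}$ is one for
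$\bar\lambda$. For real $\lambda$ we may therefore assume
$u(z)=\overline{u(-\bar z)}$. Then $U(t)=u(-it)$ is real for real $t$, and
$u'\bar u=iUU'$ at the point $-it$. For $V\in\cC_m$ the equation gives
\begin{equation}\label{UU}
\begin{aligned}
(UU')'&=U'^2+[\lambda-V(-it)]U^2,\\
U(0)U'(0)&=-\int_0^\infty\Im V\,|u|^2dx\leq0.
\end{aligned}
\end{equation}
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Let $m\geq3$ be odd, and let $P$ and $Q$ be polynomials of degree at most $m$
with nonnegative coefficients. Then all eigenvalues of (\ref{eigen}) with
$V(x)=P(x^2)\pm ix^mQ(x^2)$ are real, positive and algebraically simple.
\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{resolvent}
The operator $(H+1)^{-1}$ is compact and depends continuously, in norm, on
$V\in\cC_m$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R)$ and $f=(H+1)u$. Taking the real part of $\int f\bar u$
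and the imaginary part of $\int f\bar u\tanh x$, we get
$$\|u'\|^2+\int_\R(1+\Re V+\tanh x\,\Im V)|u|^2dx\leq C\|f\|^2$$
with an absolute constant $C$. This extends to the domain of $H$. Let
$V_k\to V$ in $\cC_m$. The weights in this inequality are then at least $cx^2$,
with $c>0$ independent of $k$. So if $f_k\to f$ weakly, the sequence
$(H_k+1)^{-1}f_k$ is relatively compact in $L^2$. Each of its limit points solves
$(H+1)u=f$. Hence $(H_k+1)^{-1}f_k\to(H+1)^{-1}f$ in $L^2$, which implies both
assertions.
\end{proof}

\begin{lemma}\label{large-lemma}
Let $N\geq3$, and let $\mathcal K$ be a compact set of polynomials
$\sum_{d=1}^Nc_de_d$ with real $c_d$ and $c_N>0$. There is an $R$ such that, for
every $V\in\mathcal K$, all eigenvalues with $|\lambda|\geq R$ are real. Each such
$V$ has infinitely many eigenvalues.
\end{lemma}

\begin{lemma}\label{key}
For each odd $m\geq3$ there is a continuous function $T_m=T_m(V,\lambda)>0$ on
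$\cC_m\times(0,\infty)$ with the following properties. Let $u$ be an
eigenfunction for $V\in\cC_m$ with real eigenvalue $\lambda$. Then
\begin{itemize}
\item[(i)] $\lambda-V(-it)>0$ for $0\leq t\leq T_m$;
\item[(ii)] $u(-iT_m)\neq0$;
\item[(iii)] if $V=e_{3m}$, then $T_{3m}\leq T_m$, and $u(-it)\neq0$ for
$T_{3m}\leq t\leq T_m$.
\end{itemize}
\end{lemma}

Lemma \ref{key} is proved in Section \ref{zero-free}, and Lemma
\ref{large-lemma} in Section \ref{large}.

\begin{proof}[Proof of Theorem \ref{main}]
The self-adjoint case $Q\equiv0$ is classical. So we may assume that the sign is
$+$, that $P(0)=0$, and that $V\in\cC_m$ has degree at least $3$.

\emph{Step 1: the label.} Give a real eigenvalue the label $1$ if $U$ has a zero
in $[0,T_m]$, and the label $0$ otherwise. We claim that the label is locally
constant as a function of $(V,\lambda)$.

Let $(V_k,\lambda_k)\to(V,\lambda)$, and normalize the eigenfunctions in $L^2$ and
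as in Remark \ref{symmetry}. By Lemma \ref{resolvent}, a subsequence converges in
$L^2$ to an eigenfunction $u$. By the differential equation it converges locally
uniformly in $\C$. The zeros of $U$ are simple, and $U(T_m)\neq0$ by Lemma
\ref{key}(ii). So the labels of $\lambda_k$ and $\lambda$ agree for large $k$,
except possibly when $U(0)=0$. In that case $U_k$ has a zero $t_k\to0$, and $U_k'$
has no zero near $0$. If $t_k<0$, then $U_k(0)U_k'(0)>0$, contrary to (\ref{UU}).
Thus $t_k\geq0$, and the claim follows.

\emph{Step 2: deformation.} Call $V\in\cC_m$ \emph{good in $\cC_m$} if its
eigenvalues are real and, when they are listed as
$\lambda_0\leq\lambda_1\leq\cdots$ with algebraic multiplicity, the label of
$\lambda_j$ is $j$ modulo $2$. The eigenvalues of a good potential are
algebraically simple, because consecutive ones have different labels. We claim:
\begin{center}
if $V_0$ is good in $\cC_m$, $V_1\in\cC_m$ and $3\leq\deg V_1\leq\deg V_0$,\\
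then $V_1$ is good in $\cC_m$.
\end{center}

Put $V_s=(1-s)V_0+sV_1$. Let $s^*$ be the supremum of those $s\in[0,1]$ for which
the spectrum is real throughout $[0,s]$. By Lemma \ref{resolvent}, finite systems
of eigenvalues vary continuously with $s$, counted with algebraic multiplicity
\cite[\S IV.3.5]{K}. Hence the spectrum is also real at $s^*$. Every $V_s$ has
infinitely many eigenvalues, so each $\lambda_j(s)$ is defined and continuous on
$[0,s^*]$. Its label is constant by Step 1. Thus $V_{s^*}$ is good.

Suppose $s^*<1$. For $s$ near $s^*$ the degree of $V_s$ is constant, so Lemma
\ref{large-lemma} gives an $R$ beyond which all eigenvalues are real. We may
assume that $V_{s^*}$ has no eigenvalue of modulus $R$. Its finitely many
eigenvalues in $|\lambda|<R$ are real and simple. They stay real for $s$ near
$s^*$, since the spectrum is symmetric under conjugation. This contradicts the
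definition of $s^*$. So $s^*=1$, which proves the claim.

\emph{Step 3: the starting point.} The potential $x^{3m+1}$ belongs to $\cC_{3m}$
and gives a self-adjoint operator. Its $j$th eigenfunction has the parity of $j$,
so $U(0)U'(0)=0$. By (\ref{UU}) and Lemma \ref{key}(i), $UU'>0$ on $(0,T_{3m}]$.
The label is therefore $1$ exactly when $u(0)=0$, that is, when $j$ is odd. So
$x^{3m+1}$ is good in $\cC_{3m}$.

By Step 2, $e_{3m}$ is good in $\cC_{3m}$. By Lemma \ref{key}(iii) its labels in
$\cC_m$ are the same, so it is good in $\cC_m$. Since $\deg V\leq3m$, Step 2 now
shows that $V$ is good in $\cC_m$.
\end{proof}

\section{A zero-free point for $u$}\label{zero-free}

In this section we prove Lemma \ref{key}. We write $\lambda-V$ as a nonnegative
combination of a few explicit polynomials. Then we join $-iT_m$ to infinity by a
segment followed by a spiral, along which each of these polynomials contributes
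with the same sign to a Green transform.

Put $\theta=\frac{\pi}{2m}$ and $z_1=e^{-i\theta}$. Let
$$\gamma=\begin{cases}25^\circ,& m=3,5,\\ 30^\circ,& m\geq7,\end{cases}
\qquad p=\sin(\gamma+\theta),\qquad \tau_m=\frac{p}{\cos\gamma}<1.$$
We write $z=re^{-i\phi}$ and $e_d(z)=r^de^{-i\psi_d}$, where $\psi_d=d\phi$ for
even $d$ and $\psi_d=d\phi-\frac\pi2$ for odd $d$. The degree bounds in
Theorem \ref{main} say that
\begin{equation}\label{psi}
0\leq\psi_d\leq\pi\quad\text{at }\phi=\theta,\qquad d\in D_m.
\end{equation}
Call $d\in D_m$ \emph{ordinary} if $d\neq m,2m,3m$. Set $\ell_2=\ell_{2m}=1$,
$\ell_{3m}=2$, and $\ell_d=\frac95$ for ordinary $d\geq4$.

For $V=\sum c_de_d\in\cC_m$, the function
\begin{align*}
\Lambda(R)={}&\max\bigl(c_mR^m-c_{2m}R^{2m}-c_{3m}R^{3m},\;
c_{2m}R^{2m}+2c_{3m}R^{3m}\bigr)\\
&+\sum_{d\text{ ordinary}}\ell_dc_dR^d
\end{align*}
increases strictly from $0$ to $\infty$. Indeed, the first entry of the maximum is
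the larger one precisely where its derivative is positive. So $\Lambda(R)=\lambda$
has a unique solution $R$, which is continuous in $(V,\lambda)$. We define
$$T_m(V,\lambda)=\tau_mR.$$
Replacing $u(z)$ by $u(Rz)$, we assume from now on that $R=1$.

Let $y=iz^m$, so that $e_m=y$, $e_{2m}=-y^2$ and $e_{3m}=-y^3$. Put
\begin{align*}
G_1&=1-y,\\
G_2&=(1-y)^2=1-2e_m-e_{2m},\\
G_3&=(1-y)^2(2+y)=2-3e_m-e_{3m}.
\end{align*}
There are two cases.

\emph{Case I: $c_m\geq2c_{2m}+3c_{3m}$.} Then
$$\lambda-V=(c_m-2c_{2m}-3c_{3m})G_1+c_{2m}G_2+c_{3m}G_3
+\sum_{d\text{ ordinary}}c_d(\ell_d-e_d).$$
We set $\alpha=\theta/3$. The \emph{blocks} are $G_1,G_2,G_3$ and the
$\ell_d-e_d$ with $d$ ordinary.

\emph{Case II: $c_m=q(2c_{2m}+3c_{3m})$ with $0\leq q<1$.} Then
\begin{align*}
\lambda-V={}&c_{2m}[qG_2+(1-q)(1-e_{2m})]+c_{3m}[qG_3+(1-q)(2-e_{3m})]\\
&+\sum_{d\text{ ordinary}}c_d(\ell_d-e_d).
\end{align*}
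We set $\alpha=0$. The \emph{blocks} are $G_2,G_3$ and the $\ell_d-e_d$ with
$d\neq m$.

In each case $\lambda-V$ is a nonnegative combination of the blocks.

Now let $\chi=\theta-\alpha$. The spiral $\Gamma$ from $z_1$ to infinity is
given by
$$\phi=\theta-\delta,\qquad r^{(m+2)/2}\sin\omega=\sin\chi,\qquad
\omega=\chi-\tfrac{m+2}{2}\,\delta,\qquad 0\leq\delta<\tfrac{2\chi}{m+2}.$$
Since $d\log r/d\delta=\cot\omega$, its tangent makes the angle $\omega$ with the
radius. Put
$$a=m\delta=\arg y,\qquad \sigma=2\alpha+a=2(\phi-\omega).$$
The unit tangent is $e^{-i\sigma/2}$. The curvature with respect to arc length
$s$ is
$$\kappa=\frac12\frac{d\sigma}{ds}=\frac{m\sin\omega}{2r},$$
which decreases strictly along $\Gamma$. The limiting angle
$\phi_\infty=\theta-\frac{2\chi}{m+2}$ satisfies
$\frac35\theta\leq\phi_\infty<\frac{\pi}{2m+2}$. So $u$ and $u'$ decay
exponentially along $\Gamma$, by (\ref{sector}). Also
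$0\leq\sigma\leq2\phi_\infty\leq2\phi\leq2\theta\leq\frac\pi3$.

\begin{lemma}\label{spiral}
Every block $G$ satisfies $\Im(e^{-i\sigma}G)\geq0$ on $\Gamma$.
\end{lemma}

\begin{proof}
We may assume $a>0$. We have $\log|y|=\int_0^a\cot(\chi-bt)\,dt$ with
$b=\frac{m+2}{2m}<1$. Comparing the integrand with $\cot(\chi\pm t)$ gives
\begin{equation}\label{ybounds}
|y|\geq\frac{\sin(\chi+a)}{\sin\chi},\qquad\text{and}\qquad
|y|\leq\frac{\sin\chi}{\sin(\chi-a)}\quad\text{if }a<\chi.
\end{equation}

\emph{The blocks $G_j$ in Case I.} Here $\chi=2\alpha$ and $\sigma=\chi+a$. Let
$\zeta=\arg(y-1)\in(a,\pi)$. The first inequality in (\ref{ybounds}) says that
$\zeta\leq\sigma$, which is the assertion for $G_1$. The second says that
$\zeta\geq\chi$ if $a<\chi$. Hence $\zeta\geq\max(a,\chi)\geq\sigma/2$ in all
cases. Since $0\leq\arg(y+2)\leq\zeta$, the arguments of $G_2$ and $G_3$ lie in
$[2\zeta,3\zeta]\subset[\sigma,\sigma+\pi]$, as required.

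\emph{The non-ordinary blocks in Case II.} Here $\chi=\theta$ and
$\sigma=a\leq\frac\pi3$. By (\ref{ybounds}),
$|y|\cos a\geq\cos^2a+\sqrt3\sin a\cos a\geq1$. Therefore
\begin{align*}
\Im[e^{-ia}(1+y^2)]&=(|y|^2-1)\sin a\geq0,\\
\Im[e^{-ia}(2+y^3)]&=2(|y|^3\cos a-1)\sin a\geq0.
\end{align*}
This covers $d=2m$ and $d=3m$. It also covers $G_2$ and $G_3$, because $e^{-ia}y$
is real.

\emph{The ordinary blocks.} We must show that
\begin{equation}\label{ord}
r^d\sin(\psi_d+\sigma)\geq\ell_d\sin\sigma.
\end{equation}
For $d=2$ this follows from $r\geq1$ and $\sigma\leq2\phi+\sigma\leq\pi-\sigma$.
If $4\leq d<m$, then $d$ is even, $m\geq5$ and $\sigma<30^\circ$. In this range
$3\sigma\leq\psi_d+\sigma\leq(m+1)\theta\leq108^\circ$. Both $\sin3\sigma$ and
$\sin108^\circ$ are at least $\frac95\sin\sigma$, so (\ref{ord}) holds.

Let $d>m$. Then $\psi_d+\sigma$ equals $(d-m)\phi+2\alpha$ for odd $d$, and
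$(d-m)\phi+2\alpha+\frac\pi2$ for even $d$. As $d$ is ordinary,
$$2\phi+2\alpha\leq\psi_d+\sigma\leq\pi-2\chi.$$
Also $r^d\geq|y|$. In Case I we have $2\phi+2\alpha\geq2\chi$, so (\ref{ybounds})
gives
$$\frac{r^d\sin(\psi_d+\sigma)}{\sin\sigma}\geq\frac{\sin2\chi}{\sin\chi}
\geq2\cos20^\circ>\frac95.$$
In Case II we have $\sin(\psi_d+\sigma)\geq\sin2\phi$ and $\sigma=a\leq2\phi$.
The quotients $\sin(\theta+a)/\sin a$ and $\sin(\frac{11}5\theta)/\sin\theta$
decrease in $a$ and $\theta$, respectively. Hence
$$\frac{r^d\sin(\psi_d+\sigma)}{\sin\sigma}
\geq\frac{\sin(\theta+a)}{\sin a}\,\frac{\sin2\phi}{\sin\theta}
\geq\frac{\sin(\theta+2\phi)}{\sin\theta}
\geq\frac{\sin66^\circ}{\sin30^\circ}>\frac95.\qedhere$$
\end{proof}

Next let $\Sigma$ be the segment from $-i\tau_m$ to $z_1$. It has direction
$e^{i\gamma}$ and length $L=\cos\theta/\cos\gamma$. Its polar equation is
$$r(\phi)=\frac{p}{\sin(\gamma+\phi)},\qquad\theta\leq\phi\leq\frac\pi2.$$
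The function $r(\phi)$ is convex, and $r\leq1$. Put $\eta=\gamma-\alpha$. Then
$\eta\leq30^\circ$, and $\eta\geq15^\circ$, $19^\circ$, $25^\circ$ for $m=3$,
$m=5$, $m\geq7$, respectively.

\begin{lemma}\label{segment}
Every block $G$ satisfies $\Im(e^{i\eta}G)\geq0$ on $\Sigma$. Moreover, if
$m\geq7$, then $-12^\circ\leq\arg(1-y)\leq75^\circ$ on $\Sigma\setminus\{z_1\}$.
\end{lemma}

\begin{proof}
For real $\beta$ let $h(\phi)=\Im(e^{i\beta}e_d)=r^d\sin(\beta-\psi_d)$. Then
$$h'(\phi)=-d\,r^d\,\frac{\sin(\beta-\psi_d+\gamma+\phi)}{\sin(\gamma+\phi)}.$$
So the critical points of $h$ are given by
\begin{equation}\label{crit}
\psi_d-\phi=\beta+\gamma+k\pi,\qquad k\in\mathbb Z,
\end{equation}
and there $h=(-1)^{k+1}pr^{d-1}$.

Suppose $0<\beta\leq30^\circ$. Then $h\leq\sin\beta$ at both ends of $\Sigma$.
At $z_1$ this follows from (\ref{psi}), and at $-i\tau_m$ it holds because $e_d$
is real with $|e_d|<1$. Also (\ref{crit}) forces $k\geq0$. We obtain the
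following criterion, for any $\ell\geq1$:
\begin{quote}
$(*)$\quad $\Im[e^{i\beta}(\ell-e_d)]\geq0$ on $\Sigma$, provided that
$pr^{d-1}\leq\ell\sin\beta$ at every solution of (\ref{crit}) on $\Sigma$ with
$k$ odd and positive.
\end{quote}
For $d=2$ there is no such solution, so the block $1-e_2$ satisfies the lemma.

\emph{The blocks $\ell_d-e_d$ for $m\geq5$ and $d\geq4$.} Take $\beta=\eta$. We
have $\gamma+\theta\leq43^\circ$, $p<0.683$ and $\tau_m<0.786$. By (\ref{psi}),
the points in $(*)$ satisfy
$(d-1)(\phi-\theta)\geq\eta+\gamma+\theta>\frac\pi4$. Put
$\delta_0=\frac{\pi}{4(d-1)}\leq15^\circ$. Then
$$r(\theta+\delta_0)^{d-1}\leq\exp\bigl(-\tfrac\pi4\cot58^\circ\bigr)<0.613,
\qquad \tau_m^{d-1}<0.49.$$
By convexity of $r$, we get $pr^{d-1}<0.42$ at these points. On the other hand,
$\ell_d\sin\eta\geq\frac95\sin19^\circ>0.58$ in Case I, and
$\ell_d\sin\eta\geq\sin25^\circ>0.422$ in Case II. So $(*)$ applies.

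\emph{The blocks $\ell_d-e_d$ for $m=3$ and $d\geq4$.} Here $p=\sin55^\circ$. For
the ordinary degrees it is enough to take $\beta=15^\circ$, because
$\Re(\ell_d-e_d)\geq0$. The degrees $6$ and $9$ occur only in Case II, where we
take $\beta=25^\circ$. For $d=9$ we have $pr^8\leq p<2\sin25^\circ$. For each of
the other degrees there is exactly one point to check in $(*)$:
$$\begin{array}{c|c|c|c|c}
d&\beta&\phi&pr^{d-1}&\ell_d\sin\beta\\ \hline
4&15^\circ&220^\circ/3&<0.4649&>0.4658\\
5&15^\circ&310^\circ/4&<0.4070&>0.4658\\
7&15^\circ&310^\circ/6&<0.2920&>0.4658\\
6&25^\circ&230^\circ/5&<0.4010&>0.4226
\end{array}$$

\emph{The blocks $G_j$.} Away from $z_1$ we have $|y|<1$. Let
$\xi=\arg(1-y)\in(-\frac\pi2,\frac\pi2)$. The sign of $\arg(2+y)$ is opposite to
that of $\xi$, and $\tan|\arg(2+y)|\leq2\tan|\xi|$. Thus $|\arg(2+y)|\leq2|\xi|$,
and the arguments of $G_1,G_2,G_3$ all lie between $0$ and $2\xi$. So it suffices
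to prove $-\eta/2\leq\xi\leq75^\circ$.

For the upper bound take $d=m$ and $\beta=-75^\circ$. Then $h\geq-\sin75^\circ$
at both ends of $\Sigma$, and $|h|\leq p<\sin75^\circ$ at the critical points.
Hence $\Im[e^{i\beta}(1-y)]\leq0$, that is, $\xi\leq75^\circ$.

For the lower bound we apply $(*)$ with $d=m$ and $\ell=1$. The points to check
satisfy $(m-1)\phi=270^\circ+\beta+\gamma$ modulo $360^\circ$, with $k\geq1$.
\begin{itemize}
\item If $m=3$, take $\beta=7.5^\circ$. There is no point to check.
\item If $m=5$, take $\beta=9.5^\circ$. The only point is $\phi=76.125^\circ$,
where $pr^4<0.160<\sin9.5^\circ$.
\item If $m\geq7$, take $\beta=12^\circ$. The points satisfy $\phi>3\theta$.
Since $\cot$ is convex on $(0,\frac\pi2)$,
$$r(3\theta)^{m-1}\leq\exp\bigl(-2\theta(m-1)\cot(\gamma+2\theta)\bigr)
\leq\exp\bigl(-\tfrac{6\pi}7\cot56^\circ\bigr)<0.17.$$
Also $\tau_m^{m-1}<0.24$. Hence $pr^{m-1}<0.17<\sin12^\circ$.
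\end{itemize}
In each case $\xi\geq-\beta\geq-\eta/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(i) Every block is positive on the imaginary axis for $|z|<1$.

(ii) Along $\Gamma$ put $v(s)=u(z(s))$ and
$F=\Im(v'\bar v)+\frac\kappa2|v|^2$. Since
$v''=-i\kappa v'-e^{-i\sigma}(\lambda-V)v$, we have
$$F'=\Bigl(\frac{\kappa'}2-\Im[e^{-i\sigma}(\lambda-V)]\Bigr)|v|^2.$$
By Lemma \ref{spiral} and $\kappa'<0$, the function $F$ decreases strictly. It
tends to $0$ at infinity, so $F(0)>0$. Since $\kappa(0)\leq\frac m2\sin\theta$,
this gives
\begin{equation}\label{tail}
\Im(e^{-i\alpha}u'\bar u)(z_1)>-\frac m4\sin\theta\;|u(z_1)|^2.
\end{equation}

Now suppose $u(-i\tau_m)=0$, and put $w(s)=u(-i\tau_m+se^{i\gamma})$ for
$0\leq s\leq L$. Integration by parts gives
\begin{align*}
\Im(e^{-i\alpha}u'\bar u)(z_1)={}&-\sin(\gamma+\alpha)\int_0^L|w'|^2ds\\
&-\int_0^L\Im[e^{i\eta}(\lambda-V)]\,|w|^2ds.
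\end{align*}
The last integral is nonnegative by Lemma \ref{segment}. Since $w(0)=0$, the
Cauchy--Schwarz inequality gives $\int_0^L|w'|^2ds\geq|u(z_1)|^2/L$. Hence
$$\Im(e^{-i\alpha}u'\bar u)(z_1)\leq-\frac{\sin2\gamma}{2\cos\theta}\,|u(z_1)|^2.$$
This contradicts (\ref{tail}), because $\frac m4\sin2\theta\leq\sin2\gamma$.
Indeed, $\frac m4\sin\frac\pi m<0.74<\sin50^\circ$ for $m=3,5$, and
$\frac m4\sin\frac\pi m<\frac\pi4<\sin60^\circ$ for all $m$.

(iii) Put $M=3m\geq9$. For $V=e_M$, before any rescaling,
$$T_M=\tau_M\lambda^{1/M},\qquad T_m=2^{-1/M}\tau_m\lambda^{1/M}.$$
For $m=3$ the two coefficients are $0.742\ldots$ and $0.836\ldots$. For $m=5$
they are $0.678\ldots$ and $0.718\ldots$. For $m\geq7$ we have
$\log(\tau_m/\tau_M)\geq\frac{\pi}{3m}\cot43^\circ>\frac{\log2}{M}$. So
$T_M\leq T_m$.

We now use the notation of this section with $M$ in place of $m$. After
rescaling, $\lambda-V=\lambda(1-y)$. Consider the path formed by $\Sigma$ and the
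ray $\{re^{-i\theta}:r\geq1\}$, which lies in $S_0$. Along this path,
$$iU(T_M)U'(T_M)=-\int|u'|^2\,d\bar z+\int(\lambda-V)|u|^2\,dz.$$
Multiply by $e^{-i\theta}$ and take imaginary parts. The ray contributes
$\lambda\sin2\theta\int_1^\infty(r^M-1)|u|^2dr>0$. The segment contributes
$$\int_\Sigma\Bigl(\sin(\gamma+\theta)|u'|^2
+\lambda\,\Im[e^{i(\gamma-\theta)}(1-y)]\,|u|^2\Bigr)|dz|.$$
This is nonnegative by the last assertion of Lemma \ref{segment}, since
$20^\circ\leq\gamma-\theta\leq30^\circ$. Thus $UU'>0$ at $T_M$. By (\ref{UU}) and
(i), $UU'>0$ on $[T_M,T_m]$.
\end{proof}

\section{The large eigenvalues}\label{large}

For a fixed potential, Lemma \ref{large-lemma} is due to Shin \cite{S4}. We need
it uniformly in the coefficients, so we include a proof. It compares the decaying
solutions by a cross-ratio, a device that is used systematically in \cite{R}.

We recall two standard results. Let $p$ be a monic polynomial of degree $N\geq3$
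with $p(0)=0$, and put $\rho=\frac12+\frac1N<1$.

First, by Sibuya \cite[Theorems 6.1, 19.1 and 20.1]{Si}, the equation
$f''=(p(t)+\mu)f$ has a solution $f(t,\mu)$ that decays in
$|\arg t|<\frac\pi{N+2}$ and whose leading asymptotic form at infinity does not
depend on $\mu$. It is entire in $t$, $\mu$ and the coefficients of $p$. The
functions $f(0,\mu)$ and $f'(0,\mu)$ have order $\rho$. The Wronskian of the
solutions so normalized in two adjacent Stokes regions is nonzero and independent
of $\mu$ (see also \cite[\S2]{S2}).

Second, we use the Liouville--Green estimate \cite[Ch.~6, Theorem 11.1]{O}. Let
$q$ be a polynomial with $\Re\sqrt q>0$ on $[0,\infty)$, and let
$\mathcal V=\int_0^\infty|q^{-1/4}(q^{-1/4})''|\,dt$. Then $f''=qf$ has a solution
\begin{equation}\label{LG}
q^{-1/4}\exp\Bigl(-\int_0^t\sqrt q\Bigr)(1+\epsilon(t)),\qquad
|\epsilon|,\ |q^{-1/2}\epsilon'|\leq e^{\mathcal V}-1,\quad\epsilon(\infty)=0.
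\end{equation}

Let $p$ range over a compact set, and let $\mu\to\infty$ with
$|\arg\mu|\leq\pi-\delta$. Then $q=p+\mu$ satisfies $|\arg q|\leq\pi-\delta/2$ and
$|q|\asymp t^N+|\mu|$ for $t\geq0$. Hence $\mathcal V=O(|\mu|^{-\rho})$. Fix a
large $\mu_0>0$. Since $f(t,\mu)/f(t,\mu_0)\to1$ as $t\to+\infty$, (\ref{LG})
gives
$$\log f(0,\mu)=\int_0^\infty\bigl(\sqrt{p+\mu}-\sqrt{p+\mu_0}\bigr)dt
+O(\log|\mu|).$$
After scaling $t$ by $|\mu|^{1/N}$ and using dominated convergence, we obtain
Sibuya's formulas, uniformly in $p$:
\begin{equation}\label{sibuya}
\log f(0,\mu)=K\mu^\rho(1+o(1)),\qquad
\frac{f'(0,\mu)}{f(0,\mu)}=-\mu^{1/2}(1+o(1)).
\end{equation}
Here $K=\int_0^\infty(\sqrt{t^N+1}-t^{N/2})\,dt>0$.

\begin{proof}[Proof of Lemma \ref{large-lemma}]
By scaling we may assume $c_N=1$. All estimates below are uniform on
$\mathcal K$. The substitution $z=e^{i\beta_j}t$ brings the equation to the form
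above, with $\mu=\mu_j=-e^{2i\beta_j}\lambda$. Let $f_j(z)$ be the resulting
solution that decays in $S_j$, and put $w_j=f_j'(0)/f_j(0)\in\C\cup\{\infty\}$.
The corresponding quotient for the solution that decays at $-\infty$ is
$\tilde w_0(\lambda)=-\overline{w_0(\bar\lambda)}$. So $\lambda$ is an eigenvalue
exactly when $w_0=\tilde w_0$.

Let $\Omega_\varepsilon=\{|\rho\arg\lambda|\leq\frac{\nu\pi}{2N}+\varepsilon\}$.
Outside $\Omega_\varepsilon$, (\ref{sibuya}) gives $w_0\sim-\sqrt{-\lambda}$ and
$\tilde w_0\sim\sqrt{-\lambda}$. Hence all large eigenvalues lie in
$\Omega_{\pi/8N}$.

We now work in $\Omega_{\pi/4N}$, and write
$$A=2K\cos\frac\pi N\,|\lambda|^\rho,\qquad
\vartheta=\rho\arg\lambda-\frac{\nu\pi}{2N}
\in\Bigl[-\frac{\nu\pi}{N}-\frac{\pi}{4N},\frac\pi{4N}\Bigr].$$
The Stokes regions below the real axis are $S_{-1},\dots,S_{-n_-}$, and those
above it are $S_1,\dots,S_{n_+}$, where $n_\pm=(N\pm\nu)/2$. For these regions
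$\arg\mu_j=\arg\lambda+2\beta_j\pm\pi$, with the sign $+$ below and $-$ above, and
(\ref{sibuya}) applies. It gives $w_j\sim-i\sqrt\lambda$ below and
$w_j\sim i\sqrt\lambda$ above.

The difference $w_k-w_j$ is the Wronskian of $f_j$ and $f_k$ divided by
$f_j(0)f_k(0)$. So (\ref{sibuya}) also gives
\begin{align*}
\log|w_{-k}-w_{-k-1}|&=-A\bigl[\sin(\tfrac{2k\pi}N-\vartheta)+o(1)\bigr],
&&1\leq k<n_-,\\
\log|w_k-w_{k+1}|&=-A\bigl[\sin(\tfrac{2k\pi}N+\vartheta)+o(1)\bigr],
&&1\leq k<n_+.
\end{align*}
The sines in the first line are at least $\sin\frac{7\pi}{4N}$, and that line
occurs only if $N\geq4$. The sines in the second line are at least
$\sin\frac{3\pi}{4N}$. In the same way,
$$Y=\frac{w_0-w_{-1}}{w_0-w_1}=\text{const.}\,\frac{f_1(0)}{f_{-1}(0)}
\quad\text{satisfies}\quad\log Y=-iAe^{i\vartheta}(1+o(1)).$$
In particular,
$$-\sin\frac{5\pi}{4N}+o(1)\leq\frac{\log|Y|}{A}\leq\sin\frac\pi{4N}+o(1).$$

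Put $a=\frac12(w_{-1}+w_{-n_-})$ and $b=\frac12(w_1+w_{n_+})$. The bounds above
show that $w_{-1}-a=o(Y)$ and $Y(w_1-b)=o(1)$. Therefore
$$X=\frac{w_0-a}{w_0-b}=\frac{(w_{-1}-a)-Y(w_1-a)}{(w_{-1}-b)-Y(w_1-b)}
=Y(1+o(1)).$$
By $\mathcal{PT}$-symmetry, $a(\lambda)=-\overline{a(\bar\lambda)}$ and
$b(\lambda)=-\overline{b(\bar\lambda)}$. Thus
$\overline{X(\bar\lambda)}=(\tilde w_0-a)/(\tilde w_0-b)$. Since $a\neq b$, a
large $\lambda$ in this sector is an eigenvalue exactly when
$$\Phi(\lambda)=i\bigl[\log X(\lambda)-\overline{\log X(\bar\lambda)}\,\bigr]
\in2\pi\mathbb Z.$$
The function $\Phi$ is holomorphic, is real for real $\lambda$, and satisfies
$$\Phi(\lambda)=4K\cos\frac\pi N\cos\frac{\nu\pi}{2N}\;\lambda^\rho(1+o(1)).$$
So there are infinitely many eigenvalues. By Cauchy's estimates, this asymptotic
formula can be differentiated in $\Omega_{\pi/8N}$, and so $\Re\Phi'>0$ there for
large $\lambda$. Integrating vertically from the real axis, we get $\Im\Phi\neq0$
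when $\Im\lambda\neq0$. Hence the large eigenvalues are real.
\end{proof}

\section{Non-real eigenvalues}\label{non-real}

The next theorem shows that the degree bounds in Theorem \ref{main} are sharp.
Some instances are known: see \cite{BBMSS} for $x^4+igx$, \cite{CG} for $N=2m+2$
in (a), and \cite{DT,EG} for $ix^3-igx$.

\begin{theorem}\label{sharp}
Let $m\geq1$ be odd. In each of the following cases, (\ref{eigen}) has a non-real
eigenvalue for all sufficiently large $g>0$:
\begin{itemize}
\item[(a)] $V=x^N+igx^m$, with $N$ even and $N>2m$;
\item[(b)] $V=ix^N+igx^m$, with $N$ odd and $N>3m$;
\item[(c)] $V=ix^N-igx^m$, with $N$ odd and $N>m$.
\end{itemize}
\end{theorem}

\begin{proof}
After scaling, the operator is a positive multiple of $-h^2\frac{d^2}{dx^2}+W$,
where $W=e_N\pm e_m$ and $h\to0$ as $g\to\infty$. Suppose that its eigenvalues
$E_j$ are all real, hence positive, for a sequence $h\to0$.

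Let $D_h(s)$ be the Wronskian of Sibuya's solutions that decay at $\pm\infty$,
for the spectral parameter $-s$. It is entire of order less than $1$. So
$D_h'/D_h=\sum_j(E_j+s)^{-1}$, with zeros counted by multiplicity. We have
$\Re W\geq0$ on $\R$, so (\ref{LG}) applies on both half-lines with
$q=(W+s)/h^2$ and $\mathcal V=O(h)$. It gives, locally uniformly in $\Re s>0$,
$$D_h(s)=C_h\exp\Bigl(\frac1h\int_\R\bigl(\sqrt{W+s}-\sqrt{W+1}\bigr)dx\Bigr)
(1+O(h)).$$
Consequently, for $\Re s>0$,
$$h\sum_j\frac1{E_j+s}\longrightarrow I(s)=\frac12\int_\R\frac{dx}{\sqrt{W+s}}.$$
Since $E_j>0$, the left side is bounded on each compact subset of
$\C\setminus(-\infty,0]$ by a constant times its value at $s=1$. By Vitali's
theorem, $I$ extends holomorphically to $\C\setminus(-\infty,0]$. We show that
this is impossible.

For $s>0$ we have $I(s)=\Re\int_0^\infty(W+s)^{-1/2}dx$. For large $s$ we may
rotate the path to $x=e^{-i\nu\pi/2N}t$. Then $W=t^N-e^{-i\beta}t^m$, where
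$$\beta=\frac\pi2,\qquad\beta=\frac{\pi(N+m)}{2N},\qquad
\beta=-\frac{\pi(N-m)}{2N}$$
in cases (a), (b), (c), respectively. Put $\zeta=s^{-(N-m)/N}$. The binomial
series and the beta integral give
\begin{equation}\label{series}
I(s)=\tfrac12s^{\frac1N-\frac12}\Bigl[e^{-\frac{i\nu\pi}{2N}}B(e^{-i\beta}\zeta)
+e^{\frac{i\nu\pi}{2N}}B(e^{i\beta}\zeta)\Bigr],
\end{equation}
where $B(\zeta)=\sum_{k\geq0}b_k\zeta^k$ and
$$b_k=\frac{1}{N\sqrt\pi\,k!}\,\Gamma\Bigl(\frac{km+1}N\Bigr)
\Gamma\Bigl(\frac{k(N-m)-1}N+\frac12\Bigr).$$
By Stirling's formula, $b_k=C\zeta_0^{-k}k^{-1}(1+O(1/k))$ for some
$C,\zeta_0>0$. Hence $B(\zeta)+C\log(1-\zeta/\zeta_0)$ is bounded in
$|\zeta|<\zeta_0$.

By analytic continuation, (\ref{series}) holds whenever $|\arg s|<\pi$ and
$|\zeta|<\zeta_0$. Let $\zeta$ tend radially to $\zeta_0e^{i\beta}$. This
corresponds to $\arg s=-\beta N/(N-m)$, and the hypotheses on $N$ say precisely
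that this angle has modulus less than $\pi$. The first term of (\ref{series}) is
then unbounded. The second stays bounded, because $e^{2i\beta}\neq1$. So $I$ is
singular at a point of $\C\setminus(-\infty,0]$, a contradiction.
\end{proof}

\begin{corollary}\label{classify}
Let $E$ be a finite set of positive even integers. Let $O$ be a nonempty finite
set of positive odd integers, with signs $\varepsilon_d=\pm1$ for $d\in O$, and
put $m=\min O$. The eigenvalues for
$$V(x)=\sum_{d\in E}c_dx^d+i\sum_{d\in O}\varepsilon_dc_dx^d$$
are all real for every choice of $c_d\geq0$ if and only if the signs
$\varepsilon_d$ are equal, $E\subset[2,2m]$ and $O\subset[m,3m]$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{sharp}. Sufficiency for $m\geq3$ is Theorem
\ref{main}. For $m=1$ we may take $V=ic_3x^3+c_2x^2+ic_1x$. If $c_3>0$, the
eigenvalues are real by \cite[Corollary 3]{S2} and scaling. If $c_3=0<c_2$, the
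operator is a translated harmonic oscillator. If $c_3=c_2=0$, there are no
eigenvalues.
\end{proof}

\section{Conclusions}\label{conclusions}

We have shown that the eigenvalues for $P(x^2)-(ix)^{2n+1}$ on the real line are
real and simple whenever $P$ has nonnegative coefficients and degree at most
$2n+1$, and that this fails in every higher degree. More generally, Corollary
\ref{classify} determines the sets of monomials with nonnegative real part on
$\R$ for which the spectrum is real at all values of the couplings.

Two questions remain. The first is to treat negative even coefficients, and other
symmetric pairs of Stokes regions, so as to place Theorem \ref{main} and the main
theorem of \cite{S2} in a single statement. The second is to locate the first
value of $g$ at which two eigenvalues meet in Theorem \ref{sharp}. For
$ix^3-igx$, a lower bound close to the numerical value is given in \cite{R}.

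\end{document}
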